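\documentclass{amsart}
\usepackage{amssymb}

\def\Ann{\operatorname{Ann}}
\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}
\def\GK{\operatorname{GKdim}}
\def\trdeg{\operatorname{trdeg}}
\def\Mod{{\sf Mod}}
\def\GrMod{{\sf GrMod}}
\def\Tails{{\sf Tails}}
\def\fa{{\mathfrak a}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}
\def\ZZ{{\mathbb Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Non-commutative spaces with enough closed subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic zero, a noetherian non-commutative projective space has enough shift-stable closed subspaces if and only if its homogeneous coordinate ring satisfies a polynomial identity. The corresponding statement holds for affine spaces having a noetherian compactification.
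\end{abstract}

\maketitle

\section{Introduction}

A commutative scheme has a great many closed subspaces, and a non-commutative space usually has very few. Smith \cite[Definition 4.5]{Sm} isolated the commutative behavior. He says that a space has {\it enough closed subspaces} if the weakly closed subspace generated by each noetherian module is closed, and he proposes this as a geometric meaning for ``almost commutative''. Ring theory has its own meaning for that phrase, namely that the coordinate ring satisfies a polynomial identity (is PI). The algebraic condition implies the geometric one. This paper is about the converse.

Let $A$ be a noetherian graded algebra with finite dimensional components over a field of characteristic zero, and let $X$ be the associated projective space. Since $X$ determines $A$ only when it is given together with the degree shift, we consider subspaces that are stable under the shift. Theorem \ref{thm.proj} shows that $X$ has enough stable closed subspaces if and only if $A$ is PI. In ring-theoretic terms:
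\begin{quote}
{\it in characteristic zero, every graded fully bounded noetherian algebra satisfies a polynomial identity.}
\end{quote}
Nothing is assumed about the growth or the homological properties of $A$.

An affine space has enough closed subspaces exactly when its coordinate ring $R$ is fully bounded \cite[Proposition 4.6]{Sm}. Theorem \ref{thm.affine} shows, again in characteristic zero, that such an $R$ is PI provided the space has a noetherian projective compactification. This means that $R$ has a filtration by finite dimensional subspaces with $\gr R$ noetherian.

Both results come from Theorem \ref{thm.core}, which says that one PI hypersurface is enough. If $A$ is prime, every hypersurface $A/aA$ lies on the zero locus of a non-zero ideal, and one of these zero loci is PI, then $A$ is PI. The proof has three steps.
\begin{enumerate}
\item A PI hypersurface gives rise to a discrete valuation on the function ring of $X$ (Theorem \ref{thm.valuation}). No normality is assumed.
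\item An abundance of closed subspaces bounds the growth of all finitely generated bimodules in the function ring by a single constant (Lemma \ref{lem.uniform}).
\item If the completion at the valuation is not PI, then the residue field carries an automorphism of infinite order or a non-zero derivation. Either one produces too many poles for that bound to hold (Theorem \ref{thm.valued}).
\end{enumerate}

The closest earlier result is due to Amitsur and Small \cite{AS}, who proved that a finitely generated fully bounded noetherian algebra over an uncountable algebraically closed field is PI. Arguments of that kind, like the one in Bell's dichotomy theorem \cite{B}, use the cardinality of the field and give no information over $\mathbb Q$ or $\overline{\mathbb Q}$. Proposition \ref{prop.uncountable} is the graded version of the cardinality argument, so the new content of Theorem \ref{thm.proj} is the case of a countable field.

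Several of the ideas are borrowed. The use of valuations to study non-commutative function fields goes back to Artin \cite{A}. The count of poles is in the spirit of the constructions of free subalgebras by Makar-Limanov \cite{ML} and Bell and Rogalski \cite{BR}. Extracting a derivation from the failure of a central element to lift is a device from the theory of quantum groups \cite{Ha}. The case of an automorphism is handled by a theorem of Zhang \cite{Z}.

Two cases are not settled here. One is that of a countable field of positive characteristic. The other is that of an affine space with no noetherian compactification. The second includes the question about finitely generated division algebras raised after \cite[Proposition 5.7]{Sm}, and our methods do not touch it.

\section{Preliminaries}

We work over an infinite field $k$. Noetherian means left and right noetherian, and modules are right modules unless we say otherwise. A {\sf graded algebra} is an $\mathbb N$-graded $k$-algebra with finite dimensional components. If it is noetherian, then it is finitely generated. For a graded vector space $L$ we write $L_{\le n}=\bigoplus_{i\le n}L_i$.

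The projective space $X$ attached to a graded algebra $A$ has $\Mod X=\Tails A$. We write $\pi:\GrMod A\to\Tails A$ for the quotient functor and $\omega$ for its right adjoint. A full subcategory of a Grothendieck category is {\sf weakly closed} if it is closed under subquotients and direct sums. It is {\sf closed} if it is also closed under products.

Let $A$ be an infinite dimensional prime noetherian graded algebra. By the graded Goldie theorem \cite{GS}, every essential graded one-sided ideal contains a regular homogeneous element, which can be taken of positive degree. Inverting the regular homogeneous elements gives a graded simple artinian ring $Q=Q(A)$. It is a matrix ring over a graded division ring $\Delta=\Delta_0[t^{\pm1};\tau]$. We call $D=Q_0$ the {\sf function ring} of $X$. It is a finite product of matrix rings over $\Delta_0$.

We use the following standard facts about PI rings; see \cite[Chapter 13]{MR} and \cite[Chapter 10]{KL}.
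\begin{itemize}
\item Every PI ring satisfies a power of a standard identity. A ring is PI if it is a finitely generated one-sided module over a PI subring. If $R/I$ and $R/J$ are PI, so is $R/IJ$.
\item A noetherian PI ring $B$ satisfies Gabriel's condition (H) on both sides: if $M$ is a noetherian module, then $B/\Ann M$ embeds in a finite direct sum of copies of $M$. In the graded case it embeds in a finite direct sum of shifts of $M$.
\item Let $B$ be a prime noetherian graded PI algebra. Then $d=\GK B$ is an integer, $\dim B_{\le n}$ lies between two positive multiples of $n^d$, and every proper prime factor of $B$ has smaller dimension. If $d\ge1$, then $Q(B)_0$ is finite dimensional over a central subfield that is finitely generated of transcendence degree $d-1$ over $k$.
\end{itemize}

\begin{lemma}
\label{lem.avoid}
Let $P_1,\ldots,P_l$ be graded primes of infinite codimension in a noetherian graded algebra $A$, and let $J$ be a graded ideal contained in none of them. Then $J$ contains a homogeneous element of positive degree that is regular modulo every $P_i$.
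\end{lemma}
\begin{proof}
The case $l=1$ is the graded Goldie theorem. In general, number the primes so that $P_l$ contains none of the others. By induction there is a suitable $z\in J$ for $P_1,\ldots,P_{l-1}$. There is also a homogeneous $y\in JP_1\cdots P_{l-1}$ of positive degree that is regular modulo $P_l$. After taking powers we may assume that $\deg y=\deg z$.

Each $z+\lambda y$ with $\lambda\in k$ is regular modulo $P_1,\ldots,P_{l-1}$. An element of the artinian ring $Q(A/P_l)_0$ has only finitely many eigenvalues, so $zy^{-1}+\lambda$ is invertible in that ring for almost all $\lambda$.
\end{proof}

\begin{lemma}
\label{lem.zhang}
Suppose that $\operatorname{char}k=0$. Let $\sigma$ be a $k$-automorphism of a finitely generated field extension $K$ of $k$. If $\GK K[u;\sigma]\le\trdeg K+1$, then $\sigma$ has finite order.
\end{lemma}
\begin{proof}
The reverse inequality always holds, so for $k$ algebraically closed this is Zhang's theorem \cite{Z}. In general $K\otimes_k\bar k$ is a finite product of finitely generated fields over $\bar k$, each containing $K$, and a power of $\sigma$ preserves each of them. Gelfand--Kirillov dimension is unchanged by extension of scalars, so Zhang's theorem applies to that power on one of the factors.
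\end{proof}

\section{Stable closed subspaces}

Let $A$ be a noetherian graded algebra and $X$ its projective space. If $\cM$ is an $X$-module, we write $\langle\cM\rangle$ for the smallest weakly closed subspace containing $\cM(n)$ for all $n\in\ZZ$.

\begin{definition}
We say that $X$ has {\sf enough stable closed subspaces} if $\langle\cM\rangle$ is closed for every noetherian $X$-module $\cM$.

A prime noetherian graded algebra $A$ is {\sf graded bounded} if $\Ann(A/aA)\ne0$ for every regular homogeneous element $a$. A noetherian graded algebra is {\sf graded fully bounded} if all its graded prime factors are graded bounded.
\end{definition}

\begin{proposition}
\label{prop.easy}
If $A$ is PI, then $X$ has enough stable closed subspaces. If $X$ has enough stable closed subspaces, then $A$ is graded fully bounded.
\end{proposition}
\begin{proof}
Suppose that $A$ is PI. Let $M$ be a noetherian graded module with annihilator $I$. Condition (H) gives $\langle\pi M\rangle=\Tails A/I$, and this is closed by \cite[Theorem 3.2]{Sm2}.

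Now suppose that $X$ has enough stable closed subspaces. Let $B=A/P$ be a graded prime factor, which we may assume is infinite dimensional, and let $a\in B$ be regular and homogeneous. Let $M$ be the quotient of $B/aB$ by its largest finite dimensional submodule, and put $I=\Ann_AM\supset P$.

The module $A/I$ embeds in a product of shifts of $M$, and hence in a product $\prod\omega\pi M(n_i)$. Since $\omega$ preserves products and $\pi\omega\cong\operatorname{id}$, it follows that $\pi(A/I)$ embeds in $\prod\pi M(n_i)$. Therefore $\pi(A/I)$ belongs to $\langle\pi M\rangle$. The exact functor $-\otimes_BQ(B)$ on $\Tails B$ vanishes on $\langle\pi M\rangle$ but not on $\pi B$, so $I\ne P$. For $j\gg0$ the ideal $IA_{\ge j}$ annihilates $B/aB$, and it is not contained in $P$.
\end{proof}

Boundedness will be used through the following property. The point is that the constant does not depend on $F$.

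\begin{definition}
An algebra $D$ has {\sf uniform growth of degree $d$} if for each finite dimensional subspace $V\subset D$ there is a constant $C$ such that
$$
\limsup_{n\to\infty}\frac{\dim V^nFV^n}{n^d}\le C
$$
for every finite dimensional subspace $F\subset D$.
\end{definition}

This property passes to homomorphic images, and it implies that $\GK D\le d$.

\begin{lemma}
\label{lem.uniform}
Let $A$ be infinite dimensional, prime, and graded bounded, and suppose that $\dim A_n=O(n^d)$. Then $D$ has uniform growth of degree $d$, and $\GK Q\le d+1$.
\end{lemma}
\begin{proof}
If $q=ba^{-1}$ is a homogeneous element of $Q$, then $q\Ann(A/aA)\subset A$. Thus, if $V$ and $F$ are finite dimensional graded subspaces of $Q$, there are non-zero graded ideals $I$ and $J$ with $VI\subset A$ and $FJ\subset A$. Because $I$ and $J$ are two-sided,
$$
V^nI^n\subset A\qquad\text{and}\qquad V^nFV^n\cdot I^nJI^n\subset A.
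$$
Choose regular homogeneous elements $c\in I$ and $c'\in J$, of degrees $e$ and $e'$. If $V$ and $F$ lie in $D$, then right multiplication by $c^nc'c^n$ embeds $V^nFV^n$ in $A_{2ne+e'}$. Since $e$ depends only on $V$, this proves the first assertion.

For a general $V$, right multiplication by $c^n$ embeds $V^n$ in $A_{\le Cn}$ for some constant $C$. This proves the second assertion.
\end{proof}

\section{Complete rings of dimension one}

In this section we show how to pass from a complete ring resembling the completion of a space along a divisor to a discrete valuation. The ring need not be semiprime, and we do not assume that it is noetherian.

\begin{definition}
A {\sf valued algebra} is an algebra $T$ with a subalgebra $\Gamma$ and a unit $u\in T$ such that
\begin{enumerate}
\item $u\Gamma=\Gamma u\subset\Gamma$ and $T=\bigcup_nu^{-n}\Gamma$;
\item $\Gamma$ is $u$-adically complete and separated;
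\item the {\sf residue ring} $\Gamma/u\Gamma$ is simple artinian.
\end{enumerate}
\end{definition}

Let $S$ be a $\ZZ$-graded algebra, whose components may be infinite dimensional. Suppose it has graded ideals $S=\fn_0\supset\fn_1\supset\cdots$ with $\fn_i\fn_j\subset\fn_{i+j}$. We call a homogeneous element $a$ {\sf open} if there is an integer $m$ such that
\begin{equation}
\label{eq.open}
\fn_{m+j}\subset a\fn_j\cap\fn_ja\qquad\text{for all }j\ge0.
\end{equation}
Homogeneous units are open, and so are products of open elements.

\begin{definition}
We call $(S,w)$ an {\sf adic pair} if
\begin{enumerate}
\item each component of $S$ is complete and separated for the filtration $(\fn_j)$;
\item each $S/\fn_j$ has finite length as a graded left module and as a graded right module;
\item $w\in\fn_1$ is open and is not nilpotent.
\end{enumerate}
The pair is {\sf minimal} if every non-zero graded ideal contains a power of $w$. The grading is allowed to be trivial.
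\end{definition}

\begin{lemma}
\label{lem.minimal}
Every adic pair $(S,w)$ has a quotient $(S/\fp,w)$ that is a minimal adic pair. In a minimal pair, $w$ is regular, its powers form a left and right Ore set, and every open element is invertible in $S[w^{-1}]$.
\end{lemma}
\begin{proof}
Let $\fp$ be maximal among the graded ideals containing no power of $w$. Suppose that its closure $\bigcap_j(\fp+\fn_j)$ contains $w^i$. By (\ref{eq.open}), $w^i\in\fp+w^i\fn_1$, so $w^i(1-y)\in\fp$ for some $y\in\fn_1$ of degree zero. Since $1-y$ is a unit, this is impossible. Hence $\fp$ is closed, and $(S/\fp,w)$ is a minimal adic pair.

Now suppose that $(S,w)$ is minimal. Then a product of non-zero graded ideals is non-zero. If $a$ is open, then
$$
Sw^mS\subset\fn_m\subset aS\cap Sa
$$
for some $m$. Taking $a=w$ shows that $w$ is regular. Taking $a=w^i$ gives the Ore conditions. For a general open $a$, the inclusion shows that $a$ is invertible in $S[w^{-1}]$.
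\end{proof}

For the rest of this section $(\Lambda,w)$ is a trivially graded minimal adic pair, and $T=\Lambda[w^{-1}]$. We topologize $T$ by taking the $\fn_j$ as a basis of neighborhoods of zero. The next result is Chevalley's lemma.

\begin{lemma}
\label{lem.chevalley}
Let $L_1\supset L_2\supset\cdots$ be open left ideals of $\Lambda$ with zero intersection. Then every $\fn_j$ contains some $L_n$.
\end{lemma}
\begin{proof}
Since $\Lambda/\fn_j$ is artinian, $L_n+\fn_j$ takes a constant value $Y_j$ for $n\gg0$. We have $Y_j=Y_{j+1}+\fn_j$. By completeness, each element of $Y_j$ is congruent modulo $\fn_j$ to an element of $\bigcap_iY_i=\bigcap_nL_n=0$.
\end{proof}

\begin{proposition}
\label{prop.order}
The algebra $T$ is a valued algebra for a subalgebra $\Gamma\supset\Lambda$. The $u$-adic topology is the given one, and $\Gamma/u\Gamma$ has finite length as a right $\Lambda$-module.
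\end{proposition}
\begin{proof}
Call a subset $L\subset T$ {\sf fractional} if $L\fn_j\subset\Lambda$ for some $j$. By (\ref{eq.open}), it is equivalent to require, for some $j$, any one of the inclusions $L\subset\Lambda w^{-j}$, $\fn_jL\subset\Lambda$, and $L\subset w^{-j}\Lambda$. An {\sf order} is a fractional subring containing $\Lambda$. No order contains $w^{-1}$, because $w$ is not a unit in $\Lambda$.

We first show that there is a maximal order. Let $\Gamma'$ be the union of a chain of orders, and put $L_n=\Lambda\cap\Gamma'w^n$. These form a descending chain of open left ideals. Suppose that $x\ne0$ lies in all of them. Then $xT\subset\Gamma'$. Since $\Lambda x\Lambda$ contains a power of $w$, we get $T=\Lambda xT\subset\Gamma'$, so some order contains $w^{-1}$. This is a contradiction.

Lemma \ref{lem.chevalley} now gives an $n_0\ge1$ such that $L_n\subset\Lambda w$ for all $n\ge n_0$. If $y\in\Gamma'$ and $yw^n\in\Lambda$ with $n\ge n_0$, it follows that $yw^{n-1}\in\Lambda$. Hence $\Gamma'\subset\Lambda w^{-n_0}$, so $\Gamma'$ is an order. By Zorn's lemma there is a maximal order $\Gamma$.

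The next step is the classical argument for maximal orders. Each $\Gamma/w^i\Gamma$ has finite length over $\Lambda$, so the non-zero right $\Gamma$-module $w^{-1}\Gamma/\Gamma$ has a simple submodule. Let $P$ be the annihilator of that submodule. It contains some $\fn_j$, so $\Gamma/P$ has finite length over $\Lambda$ and is simple artinian. The rings $\{x\in T\mid xP\subset P\}$ and $\{x\in T\mid Px\subset P\}$ are orders containing $\Gamma$, so both equal $\Gamma$. Therefore
$$
P^*:=\{x\mid PxP\subset P\}=\{x\mid xP\subset\Gamma\}=\{x\mid Px\subset\Gamma\}.
$$
By the choice of $P$, this set strictly contains $\Gamma$. Hence neither $P^*P$ nor $PP^*$ equals $P$. Both therefore equal $\Gamma$, so $P$ is invertible.

The ideals $P^n$ are open and strictly decreasing. Their intersection is zero, since otherwise it would meet $\Lambda$ in a non-zero ideal and so contain some $w^i\Gamma$. Choose $N$ with $\Gamma w^N\subset\Lambda$. By Lemma \ref{lem.chevalley} applied to the left ideals $P^nw^N$, and by (\ref{eq.open}), every $\fn_j$ contains some $P^n$. Thus the $P$-adic topology is the given one, and $\Gamma$ is complete in it.

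Finally, $P/P^2$ is an invertible bimodule over the simple artinian ring $\Gamma/P$, so it has an element that generates it on both sides. Let $u\in P$ be a lift of that element. By completeness, $P=u\Gamma=\Gamma u$. Since $P$ contains a power of $w$, the element $u$ is a unit in $T$. Since $u^n\to0$, we have $T=\bigcup u^{-n}\Gamma$.
\end{proof}

\section{Hypersurfaces and valuations}

Throughout this section $A$ is a prime noetherian graded algebra, $z$ is a regular homogeneous element of positive degree, and $I=\Ann(A/zA)$. We assume that
$$
A/I\text{ is PI}\qquad\text{and}\qquad d:=\GK A/I\ge1.
$$
Then $I\ne0$, because a prime noetherian PI ring is bounded.

By condition (H), $\dim(A/zA)_{\le n}$ lies between two positive multiples of $n^d$. If $a$ is any regular homogeneous element, of degree $e$, then
\begin{equation}
\label{eq.hilbert}
\dim(A/aA)_{\le n}=\dim(A/Aa)_{\le n}=\sum_{n-e<j\le n}\dim A_j.
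\end{equation}
Taking $a=z$ shows that $\dim A_n=O(n^d)$. It follows that (\ref{eq.hilbert}) is $O(n^d)$ for every $a$.

Let $P_1,\ldots,P_l$ be the minimal primes over $I$ for which $\GK A/P_i=d$, and put $\fa=P_1\cap\cdots\cap P_l$. These ideals are graded. Let $\cC$ be the set of homogeneous elements of $A$ that are regular modulo $\fa$. We call a graded module $M$ {\sf small} if $\dim M_{\le n}=o(n^d)$.

\begin{lemma}
\label{lem.small}
The following statements hold, as do their left-handed versions.
\begin{enumerate}
\item Let $M$ be a small noetherian graded module over a PI factor of $A$. Then $A/\Ann M$ is small, and so is $M\otimes_AJ$ for every graded ideal $J$.
\item The image of $\cC$ in $A/\fa^n$ is a denominator set. A noetherian graded $A/\fa^n$-module is $\cC$-torsion if and only if it is small.
\item The ring $S^{[n]}:=(A/\fa^n)\cC^{-1}$ has finite length as a graded module, and $S^{[1]}=\prod_iQ(A/P_i)$.
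\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first assertion follows from condition (H). The module $M\otimes_AJ$ is a quotient of a finite direct sum of shifts of $J/(\Ann M)J$. This last module is a finitely generated left $A/\Ann M$-module, so it is small.

(2) Let $M$ be a small noetherian graded $A/\fa^n$-module. By (1), $\Ann M$ is contained in no $P_i$, so it meets $\cC$ by Lemma \ref{lem.avoid}.

If $E$ is an essential graded right ideal of $A/\fa$, then $(A/\fa)/E$ is Goldie torsion. By condition (H) its annihilator is contained in no $P_i$, so it is small. In particular, $A/(cA+\fa)$ is small for every $c\in\cC$. Tensoring with $\fa^i$ shows that $\fa^i/(c\fa^i+\fa^{i+1})$ is small for all $i$, and hence so is $A/(cA+\fa^n)$.

Thus noetherian $\cC$-torsion modules are small. Moreover $A/(cA+\fa^n)$ is $\cC$-torsion, which is the Ore condition. In a noetherian ring an Ore set is a denominator set.

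(3) We have just seen that every essential graded right ideal of $A/\fa$ meets $\cC$. Hence $S^{[1]}$ is graded semisimple, and it equals $\prod Q(A/P_i)$. The noetherian ring $S^{[n]}$ is an extension of $S^{[1]}$ by a nilpotent ideal.
\end{proof}

\begin{lemma}
\label{lem.layers}
\begin{enumerate}
\item For every $m$ there is an $N>m$ such that $\fa^m/\fa^N$ is not small.
\item If $a$ is regular and homogeneous, then $(aA+\fa^m)/(aA+\fa^{m+1})$ and $(Aa+\fa^m)/(Aa+\fa^{m+1})$ are small for $m\gg0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $M=A/z^jA$. It is annihilated by $I^j$, and hence by a product of minimal primes over $I$. So there is a chain $M=M_0\supset\cdots\supset M_N=0$ in which every slice is either small or annihilated by $\fa$. We may assume that $N>m$.

Put $L_i=M\fa^i+M_i$. We show by induction that $L_i/M_i$ is small. If this holds for $i$, then $L_i\fa/M_i\fa$ is small, because it is a quotient of $(L_i/M_i)\otimes_A\fa$. The module $(M_i\fa+M_{i+1})/M_{i+1}$ is also small. Hence so is $L_{i+1}/M_{i+1}$.

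It follows that $M\fa^N$ is small. Now $M$ is filtered by $j$ shifts of $A/zA$, and $M/M\fa^N$ is a quotient of $A/\fa^N$. Therefore
$$
\liminf_n\frac{\dim(A/\fa^N)_{\le n}}{n^d}\ge j\varepsilon
$$
for some $\varepsilon>0$ that is independent of $j$. Since $\dim(A/\fa^m)_{\le n}=O(n^d)$, the result follows by taking $j$ large.

(2) Let $r$ be the graded length of $S^{[1]}$, and let $L$ be a noetherian graded $A/\fa$-module that is not small. Then $L\cC^{-1}\ne0$, so a direct sum of $r$ shifts of $L\cC^{-1}$ maps onto some $Q(A/P_i)$. The corresponding sum of shifts of $L$ has a shift of $A/P_i$ as a subquotient. Hence $\liminf\dim L_{\le n}/n^d\ge\varepsilon'$ for some $\varepsilon'>0$ that is independent of $L$. Since (\ref{eq.hilbert}) is $O(n^d)$, only finitely many of the slices in the statement can fail to be small.
\end{proof}

\begin{theorem}
\label{thm.valuation}
There is a valued algebra $T$ and a homomorphism $D\to T$ with dense image. The residue ring of $T$ is a central simple algebra over a finitely generated field of transcendence degree $d-1$ over $k$.
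\end{theorem}
\begin{proof}
Let $S$ be the inverse limit of the rings $S^{[n]}$, taken degree by degree, and let $\fn_n$ be the kernel of $S\to S^{[n]}$. The image of $\fn_i$ in $S^{[n]}$ is $\fa^iS^{[n]}=S^{[n]}\fa^i$. Therefore
$$
\fn_{i+j}=\fn_i\fn_j+\fn_{i+j+1}.
$$

Let $a\in A$ be regular and homogeneous. Lemmas \ref{lem.layers}(2) and \ref{lem.small}(2) give $\fn_m\subset aS+\fn_{m+1}$ for $m\gg0$. Multiplying on the right by $\fn_j$ gives $\fn_{m+j}\subset a\fn_j+\fn_{m+j+1}$ for all $j$. By completeness, $\fn_{m+j}\subset a\fn_j$. The same argument works on the other side, so $a$ is open in $S$.

Choose a regular homogeneous element $w\in\fa$. If it were nilpotent in $S$, then some $\fn_m$ would be zero, contrary to Lemma \ref{lem.layers}(1). Thus $(S,w)$ is an adic pair. Let $\bar S$ be a minimal quotient of it.

By Lemma \ref{lem.minimal}, the map $A\to\bar S$ extends to a map $Q\to\bar S[w^{-1}]$. This is injective because $Q$ is graded simple. The elements of $\cC$ are units in $S$, so they are regular in $A$. Hence $A\cC^{-1}\subset Q$, and this subset maps onto every $S^{[n]}$.

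Choose $c\in\cC$ of degree $e>0$, and put $w_0=w^ec^{-\deg w}\in D$. This element is open, lies in $\fn_1$, and is invertible in $\bar S[w^{-1}]$. Consequently $(\bar S_0,w_0)$ is a trivially graded adic pair and $\bar S[w^{-1}]_0=\bar S_0[w_0^{-1}]$. Let $\Lambda$ be a minimal quotient of $\bar S_0$. By Proposition \ref{prop.order}, $T=\Lambda[w_0^{-1}]$ is a valued algebra. The image of $D$ in $T$ contains $w_0^{-1}$ and a dense subset of $\Lambda$, so it is dense.

It remains to describe the residue ring $\bar\Gamma=\Gamma/u\Gamma$. The image $\Lambda'$ of $\Lambda$ in $\bar\Gamma$ is a quotient of some $S^{[n]}_0$. Thus $\Lambda'$ has a nilpotent ideal modulo which it is a product of central simple algebras over finitely generated fields of transcendence degree $d-1$. In particular $\Lambda'$ is PI. Since $\bar\Gamma$ is a finitely generated $\Lambda'$-module, it too is PI, so it is finite dimensional over its center $K$.

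Let $B$ be a simple factor of the finite dimensional $K$-algebra $K\Lambda'$, and let $B'$ be the image of $\Lambda'$ in $B$. Since $B=KB'$, the ring $B'$ is simple, and its center $Z(B')$ is contained in $Z(B)$. Since $B$ is a finitely generated $B'$-module, $Z(B)$ is finite over $Z(B')$. It is also finite over $K$. Hence $K$ is finitely generated of transcendence degree $d-1$.
\end{proof}

\section{Valued algebras of uniform growth}

In this section $\operatorname{char}k=0$. We fix a valued algebra $T$ whose residue ring $\bar\Gamma$ is central simple over a finitely generated field $K$ of transcendence degree $s$.

Filter $T$ by the subspaces $T_{\ge j}=u^j\Gamma$. The associated graded ring is the prime ring
$$
H=\gr T=\bar\Gamma[u^{\pm1};\alpha].
$$
Let $\sigma$ be the restriction of $\alpha$ to $K$.

If $D$ is a dense subalgebra of $T$, then every homogeneous element of $H$ is the leading term of an element of $D$. Elements with linearly independent leading terms are linearly independent. Therefore
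\begin{equation}
\label{eq.gk}
\GK D\ge\GK H\ge\GK K[u;\sigma]\ge s+1.
\end{equation}

\begin{lemma}
\label{lem.center}
Suppose that $\sigma$ has finite order, and put $K'=K^\sigma$. Then the center of $H$ is $Z=K'[\zeta^{\pm1}]$ for some homogeneous $\zeta$ of positive degree. Every derivation of $H$ that has degree $m$ and vanishes on $Z$ equals $\ad y$ for some $y\in H_m$.
\end{lemma}
\begin{proof}
Suppose that $\sigma^N=1$. By the Skolem--Noether theorem there is a unit $v\in H_N$ that centralizes $\bar\Gamma$. The conjugates $u^ivu^{-i}$, $0\le i<N$, lie in $Kv$, and conjugation by $u$ permutes them. Their product is therefore central. Every non-zero homogeneous central element is a unit, and $Z_0=K'$, so $Z$ has the stated form. It follows that $H$ is a finite $Z$-module.

A derivation $\partial$ as in the statement becomes inner on the central simple algebra $H\otimes_Z\operatorname{Frac}Z$. Thus $\xi\partial=\ad y'$ for some $0\ne\xi\in Z$ and $y'\in H$. If $\xi_i$ is a non-zero homogeneous component of $\xi$, then $\partial=\ad(\xi_i^{-1}y'_{i+m})$.
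\end{proof}

Let $h$ be a non-central element of $T$. There is a largest integer $m$ such that $[h,T_{\ge j}]\subset T_{\ge j+m}$ for all $j$. The map $\ad h$ then induces a derivation $\partial_h$ of $H$ of degree $m$. Adding an element of $T_{\ge m+1}$ to $h$ does not change $\partial_h$.

\begin{lemma}
\label{lem.derivation}
Suppose that $\sigma$ has finite order and that $T$ is not PI. Then there is a non-central $h\in T$ such that $\partial_h(\zeta)=0$ and $\partial_h(K')\ne0$.
\end{lemma}
\begin{proof}
We claim that every non-zero homogeneous $\xi\in Z$ is the leading term either of a central element of $T$ or of an element $h$ with $\partial_h(Z)\ne0$.

Start with any $h$ whose leading term is $\xi$. If $h$ is not central, then the degree $m$ of $\partial_h$ exceeds $\deg\xi$. If $\partial_h(Z)=0$, then by Lemma \ref{lem.center} we can subtract from $h$ an element of $T_{\ge m}$ so that either $h$ becomes central or $m$ increases. If this process does not stop, it converges to a central element. This proves the claim.

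Let $x_1,\ldots,x_s$ be a transcendence basis for $K'$. Suppose that $\zeta$ and all the $x_i$ are leading terms of central elements. Then $\Gamma$ contains a central copy of $k(x_1,\ldots,x_s)[[\zeta]]$, and by completeness $\Gamma$ is a finite module over it. This makes $T$ PI, contrary to hypothesis.

If $\zeta$ is not the leading term of a central element, apply the claim to $\zeta$. Then $\partial_h(\zeta)=0$ because $[h,h]=0$. Otherwise, apply the claim to an $x_i$ that is not the leading term of a central element. Then $\partial_h(\zeta)=0$ because $\zeta$ has a central lift. In either case $\partial_h(Z)\ne0$, so $\partial_h(K')\ne0$.
\end{proof}

\begin{lemma}
\label{lem.poles}
Let $K'$ be a finitely generated field over $k$ with transcendence basis $x=x_1,x_2,\ldots,x_s$. Let $\delta$ be a $k$-derivation of $K'$ such that $\delta(x)\ne0$. Then there is a cofinite subset $\Sigma\subset k$ such that the elements
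$$
\delta^i\bigl((x-\lambda)^{-1}\bigr),\qquad i\ge0,\ \lambda\in\Sigma,
$$
are linearly independent over $k[x_2,\ldots,x_s]$.
\end{lemma}
\begin{proof}
Take a finitely generated subalgebra that has fraction field $K'$ and contains the $x_i$ and $\delta(x)^{-1}$. By inverting one element we obtain such a subalgebra $B$ with $\delta(B)\subset B$. By generic freeness, $k[x_2,\ldots,x_s]$ embeds in $B/(x-\lambda)B$ for all $\lambda$ in a cofinite set $\Sigma$. By induction on $i$,
$$
\delta^i\bigl((x-\lambda)^{-1}\bigr)\in(-1)^i\,i!\,\delta(x)^i(x-\lambda)^{-i-1}+(x-\lambda)^{-i}B.
$$

Suppose there is a non-trivial relation, with coefficients $g_{\lambda,i}$. Fix a $\lambda$ that occurs in it, and let $i$ be maximal such that $g_{\lambda,i}\ne0$. Let $B'$ be obtained from $B$ by inverting $x-\lambda'$ for the other $\lambda'$ that occur. Multiplying the relation by $(x-\lambda)^{i+1}$ shows that $i!\,\delta(x)^ig_{\lambda,i}$ is zero in
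$$
B'/(x-\lambda)B'=B/(x-\lambda)B.
$$
Since $i!\,\delta(x)^i$ is a unit in $B$, this is a contradiction.
\end{proof}

\begin{theorem}
\label{thm.valued}
If $T$ has a dense subalgebra $D$ with uniform growth of degree $s+1$, then $T$ is PI.
\end{theorem}
\begin{proof}
By (\ref{eq.gk}) and Lemma \ref{lem.zhang}, $\sigma$ has finite order. Suppose that $T$ is not PI, and let $h$ be as in Lemma \ref{lem.derivation}. Since $D$ is dense, we may assume that $h\in D$.

The derivation $\partial_h$ is homogeneous and preserves $Z$. Its restriction to $K'$ is therefore $\zeta^\mu\delta$ for some integer $\mu$ and some non-zero $k$-derivation $\delta$ of $K'$. Because $\partial_h(\zeta)=0$, we have $\partial_h^i=\zeta^{i\mu}\delta^i$ on $K'$.

Choose $x\in K'$ with $\delta(x)\ne0$. Since $\operatorname{char}k=0$, $x$ is transcendental over $k$, so it belongs to a transcendence basis $x=x_1,\ldots,x_s$. Let $\Sigma$ be as in Lemma \ref{lem.poles}. Choose elements $\tilde x_j$, $\tilde\zeta$, and $f_\lambda$ of $D$ whose leading terms are $x_j$, $\zeta$, and $(x-\lambda)^{-1}$. Let
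$$
V=k+kh+k\tilde\zeta+k\tilde x_2+\cdots+k\tilde x_s,
$$
and let $F$ be the span of the $f_\lambda$ for $r$ distinct values $\lambda\in\Sigma$.

For these $\lambda$, the space $V^{3n}FV^{3n}$ contains the elements
$$
(\ad h)^i(f_\lambda)\,\tilde x_2^{\,j_2}\cdots\tilde x_s^{\,j_s}\,\tilde\zeta^{\,j},
\qquad 0\le i,j\le n,\quad j_2+\cdots+j_s\le n.
$$
Their leading terms are
$$
\delta^i\bigl((x-\lambda)^{-1}\bigr)\,x_2^{j_2}\cdots x_s^{j_s}\,\zeta^{i\mu+j},
$$
and these are linearly independent by Lemma \ref{lem.poles}. Hence
$$
\dim V^{3n}FV^{3n}\ge\frac{r\,n^{s+1}}{(s-1)!}.
$$
Since $r$ is arbitrary and $V$ does not depend on $r$, this contradicts uniform growth.
\end{proof}

\section{Projective spaces}

\begin{theorem}
\label{thm.core}
Suppose that $\operatorname{char}k=0$. Let $A$ be a prime noetherian graded algebra that is graded bounded. If $A/\Ann(A/zA)$ is PI for one regular homogeneous element $z$ of positive degree, then $A$ is PI.
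\end{theorem}
\begin{proof}
Let $d=\GK A/\Ann(A/zA)$. If $d=0$, then $A/zA$ is finite dimensional, so $\GK A=1$ by (\ref{eq.hilbert}). A finitely generated prime algebra of Gelfand--Kirillov dimension one is PI \cite{SW}. We therefore assume that $d\ge1$.

Then $\dim A_n=O(n^d)$. By Lemma \ref{lem.uniform}, $D$ has uniform growth of degree $d$ and $\GK Q\le d+1$. Let $D\to T$ be the map in Theorem \ref{thm.valuation}. Theorem \ref{thm.valued}, with $s=d-1$, shows that $T$ is PI. The image of $D$ in $T$ is a product of matrix rings over $\Delta_0$, so $\Delta_0$ is finite dimensional over its center $L$. By (\ref{eq.gk}), $\trdeg L=\GK D\ge d$.

We now examine the action of $\tau$ on $L$. The algebra $L[t^{\pm1};\tau]$ has Gelfand--Kirillov dimension at most $d+1$. Let $x\in L$. If $\tau^n(x)\notin k(x,\ldots,\tau^{n-1}(x))$ for all $n\ge0$, then $t$ and $xt$ generate a free algebra, which is impossible. Hence the field $k(\tau^i(x)\mid i\ge0)$ is finitely generated. The same is true with $\tau^{-1}$ in place of $\tau$.

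It follows that every finite subset of $L$ lies in a finitely generated subfield $L'$ such that $\tau(L')=L'$ and $\trdeg L'\ge d$. By Lemma \ref{lem.zhang}, $\tau$ has finite order on each such $L'$.

Let $b_1=1,b_2,\ldots,b_p$ be a basis for $\Delta_0$ over $L$. If $L'$ is large enough, then $\Delta'=\bigoplus L'b_i$ is a subring with $\tau(\Delta')=\Delta'$. Since $A$ is finitely generated, we may also assume that $A$ lies in a matrix ring over $\Delta'[t^{\pm1};\tau]$. If $\tau^N$ is trivial on $L'$, then $\Delta'[t^{\pm1};\tau]$ is a finitely generated left module over the commutative ring $L'[t^{\pm N}]$. Hence $A$ is PI.
\end{proof}

\begin{theorem}
\label{thm.proj}
Let $A$ be a noetherian graded algebra over a field of characteristic zero, and let $X$ be the associated projective space. The following are equivalent:
\begin{enumerate}
\item $X$ has enough stable closed subspaces;
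\item $A$ is graded fully bounded;
\item $A$ satisfies a polynomial identity.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop.easy}, it remains to prove that (2) implies (3). If this fails, factor out a graded ideal that is maximal among those whose factor ring is not PI. We may then assume that every proper graded factor of $A$ is PI but $A$ is not.

It follows that $A$ is infinite dimensional and prime. Let $z$ be a regular homogeneous element of positive degree. By (2), $\Ann(A/zA)\ne0$, so $A/\Ann(A/zA)$ is PI. Theorem \ref{thm.core} now gives a contradiction.
\end{proof}

Over an uncountable field the argument of Amitsur and Small can replace Section 6.

\begin{proposition}
\label{prop.uncountable}
Theorem \ref{thm.proj} also holds over an uncountable field of any characteristic.
\end{proposition}
\begin{proof}
As above, we may assume that $A$ is prime and graded bounded, that its proper graded factors are PI, and that $d\ge1$. By Theorem \ref{thm.valuation}, there is an element $f=ba^{-1}\in D$ whose image in $T$ has leading term $u$. It is transcendental over $k$.

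For almost all $\lambda\in k$, the element $a_\lambda=b-\lambda a$ is regular. Put $I_\lambda=\Ann(A/a_\lambda A)$. Infinitely many of the rings $A/I_\lambda$ satisfy the same power of the same standard identity. Let $J$ be the intersection of those $I_\lambda$, so that $A/J$ is PI.

If $J\ne0$, then it contains a regular homogeneous element $c$. The corresponding elements $a_\lambda^{-1}c$ all lie in a single component of $A$. Hence the elements $(f-\lambda)^{-1}=aa_\lambda^{-1}$ are linearly dependent, and $f$ is algebraic. This contradiction shows that $J=0$.
\end{proof}

{\bf Remarks. 1.}
The word ``stable'' cannot be omitted from Theorem \ref{thm.proj}. Let $A$ be the twisted homogeneous coordinate ring of an elliptic curve with respect to a translation of infinite order. Then $X$ is the curve itself \cite{AV}, so it has enough closed subspaces, but $A$ is not PI. The weakly closed subspace generated by the shifts of a point is not closed.

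{\bf 2.}
Theorem \ref{thm.core} can be read as an existence statement. Suppose that $A$ is prime, is not PI, and has a PI hypersurface. For example, $A$ might have a normal element $g$ of positive degree such that $A/(g)$ is commutative. Then some hypersurface $A/aA$ that is defined over $k$ lies on no proper zero locus.

{\bf 3.}
The essential use of characteristic zero is the factor $i!$ in Lemma \ref{lem.poles}. Theorem \ref{thm.valuation} holds over every infinite field.

\section{Affine spaces}

Let $R=\bigcup_{n\ge0}R_n$ be an algebra filtered by finite dimensional subspaces, and let $\tilde R=\bigoplus R_nt^n\subset R[t]$ be its Rees ring. Then $\tilde R/(t)=\gr R$. The affine space $\Mod R$ is the complement of the divisor $t=0$ in $\Tails\tilde R$; see \cite[Section 8]{Sm}. If $\gr R$ is noetherian, then so are $\tilde R$ and $R$.

\begin{theorem}
\label{thm.affine}
Let $R$ be an algebra over a field of characteristic zero. Suppose that $R$ has a filtration by finite dimensional subspaces such that $\gr R$ is noetherian. The following are equivalent:
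\begin{enumerate}
\item the affine space $\Mod R$ has enough closed subspaces;
\item $R$ is right fully bounded;
\item $R$ satisfies a polynomial identity.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (1) and (2) is \cite[Proposition 4.6]{Sm}, and it is standard that (3) implies (2).

Suppose that (2) holds. The hypotheses pass to factor rings. By noetherian induction we may therefore assume that $R$ is prime and infinite dimensional, and that its proper factors are PI. We will show that the prime ring $A=\tilde R$ satisfies the hypotheses of Theorem \ref{thm.core}. This suffices because $R=A/(t-1)$.

Let $a=rt^n$ be a regular homogeneous element of $A$. Then $r$ is regular in $R$, so $rR$ contains a non-zero ideal $J$. The ideal $\tilde J=\bigoplus(J\cap R_i)t^i$ is finitely generated as a right ideal, so $\tilde Jt^N\subset aA$ for some $N$. Thus $A$ is graded bounded. Furthermore, $A/\tilde J\subset(R/J)[t]$ is PI, and $\tilde J$ annihilates the quotient of $A/aA$ by its $t$-torsion submodule.

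It is therefore enough to find a regular homogeneous element $z$ of positive degree such that the $t$-torsion submodule of $A/zA$ is finite dimensional. For then $\Ann(A/zA)$ contains an ideal of the form $\tilde JA_{\ge j}$, and the factor by that ideal is PI.

Take a left affiliated series for $A/tA$ \cite[Chapter 8]{GW}. This is a finite chain of graded ideals in which each slice is a torsion-free left module over a graded prime factor $A/P_i$. By Lemma \ref{lem.avoid}, there is a homogeneous element $z$ of positive degree that is regular in $A$ and regular modulo each $P_i$ of infinite codimension. The slices belonging to the other $P_i$ are finite dimensional. Hence left multiplication by $z$ on $A/tA$ has a finite dimensional kernel.

Left multiplication by $z$ and multiplication by $t$ are commuting injective operators on $A$. So the kernel of $z$ on $A/tA$ and the kernel of $t$ on $A/zA$ are both isomorphic to $(zA\cap tA)/ztA$. Thus $t$ has a finite dimensional kernel on $A/zA$. The $t$-torsion submodule of $A/zA$ is noetherian, so it is annihilated by a power of $t$. It is therefore finite dimensional, as required.
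\end{proof}

\end{document}
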